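\documentclass[a4paper,11pt]{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}
\newtheorem{Text}[Proposition]{}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand\Arr{\mathbf{Arr}}
\newcommand\id{\mathrm{id}}
\newcommand\op{\mathrm{op}}

\begin{document}

\title{Factorization systems as homotopy torsion theories:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

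\noindent {\bf Abstract:}
Mantovani, Messora and Vitale proved that (weakly) orthogonal factorization systems in an
arbitrary category $\cA$ correspond to (weak) homotopy torsion theories in the category of arrows
$\Arr(\cA).$ We derive this directly from the definitions. The non-trivial direction takes two
applications of the universal property of a homotopy kernel, and their duals; no adjunction and no
general construction of homotopy kernels is needed. The same method covers quasi-proper and proper
systems, and two of the known results on quasi-properness turn out to hold without an initial or a
terminal object.

\tableofcontents

\section{Introduction}

A factorization system cuts every arrow into two pieces, and a torsion theory cuts every object
into two pieces. In both cases, a piece of the first kind can be mapped to a piece of the second kind
only in a trivial way: a square has a diagonal, or a morphism is null. So it is natural to regard the
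arrows of a category $\cA$ as the objects of $\Arr(\cA),$ to regard a diagonal as a witness that a
square is null, and to ask whether the two notions then coincide.

A correspondence of this kind was suggested in a talk by Mantovani \cite{Man} and obtained
independently by Grandis and Janelidze \cite{GJ}; we refer to the introduction of \cite{MMV} for this
history. Mantovani, Messora and Vitale \cite{MMV} then introduced homotopy torsion theories and
proved the correspondence without assuming that $\cA$ has pullbacks or pushouts, for orthogonal and
for weakly orthogonal factorization systems \cite[Propositions 9.4 and 9.8]{MMV}. This is the result
proved again here, as Proposition \ref{PropMain}. Theirs is the only earlier proof we know in this
generality.

The difficulty is to show that every exact sequence in $\Arr(\cA)$ comes from a factorization, that
is, that three of the arrows in it are invertible. In \cite{MMV} this takes three ingredients.
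First, homotopy kernels in $\Arr(\cA)$ are described by means of pullbacks (Example 5.8 there), as a
case of a general construction (Propositions 3.1 and 5.3, Lemma 5.4). Second, a computation with the
triangular identities shows that a reflector inverts homotopy cokernels (Lemma 9.3). Third, the given
homotopy kernel is compared with the constructed one.

We dispense with all three. An identity arrow has exactly one diagonal towards any square issuing
from it, so testing the universal property on identity arrows inverts the first of the three arrows.
Duality inverts the second. One more test gives a right inverse for the third, and duality gives a
left inverse. Together with the observation that the sequence of a factorization is exact by
inspection, this is the whole argument.

The statements of Lemmas \ref{LemmaStandard} and \ref{LemmaKey} and the dictionary used in
Proposition \ref{PropMain} belong to \cite{MMV}; our contribution is the shorter route to them. The
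square used in our second test also occurs there, as the constructed homotopy kernel, and the idea of
splitting a diagonal on both sides appears in the proof of \cite[Proposition 11.3]{MMV}. The
sequence attached to a factorization is older: for additive categories with finite limits and
colimits, and with exactness understood up to homotopy equivalence, see Grandis \cite[4.3]{Gr}.
For homotopy kernels in $\Arr(\cA),$ see also \cite{Vit}.

Section \ref{SecDef} contains the definitions and nothing else. Section \ref{SecExact} describes the
exact sequences, and Section \ref{SecMain} deduces the correspondence. The remaining sections are
complements, not needed for the main result. In Sections \ref{SecQP} and \ref{SecProper} we recover
the quasi-proper and proper variants, and we remove the assumption of an initial or terminal object
from \cite[Lemma 10.4.2 and Proposition 11.4]{MMV}. Section \ref{SecView} is a summary. No proof
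below relies on a result from the literature.

\section{Nullhomotopies, torsion theories and factorization systems}\label{SecDef}

Throughout, $\cA$ is an arbitrary category. The definitions are those of
\cite[3.4, 4.1, 7.1, 9.1 and 9.7]{MMV}, written out for the category of arrows.

\begin{Definition}\label{DefNull}
The objects of $\Arr(\cA)$ are the arrows $x \colon X \to X_0$ of $\cA.$ An arrow
$(g,g_0) \colon x \to y$ is a commutative square, $y \cdot g = g_0 \cdot x.$ A {\it nullhomotopy} on
$(g,g_0)$ is a diagonal of this square:
$$\vcenter{\xymatrix{X \ar[r]^{g} \ar[d]_{x} & Y \ar[d]^{y} \\
X_0 \ar[r]_{g_0} \ar[ru]^{\lambda} & Y_0}}
\qquad\qquad \lambda \cdot x = g, \quad y \cdot \lambda = g_0.$$
Given $(k,k_0) \colon w \to x$ and $(h,h_0) \colon y \to z,$ it induces the nullhomotopy
$h \cdot \lambda \cdot k_0$ on the composite $w \to z.$ This structure of nullhomotopies is
called $\cH(\cA).$
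\end{Definition}

\begin{Definition}\label{DefExact}
A {\it sequence} consists of arrows $(t,t_0) \colon a \to x$ and $(f,f_0) \colon x \to b$ and of a
nullhomotopy $\xi$ on their composite:
\begin{equation}\label{Seq}
\vcenter{\xymatrix{A \ar[rr]^{t} \ar[d]_{a} & & X \ar[rr]^{f} \ar[d]_(.25){x} & & B \ar[d]^{b} \\
A_0 \ar[rr]_{t_0} \ar[rrrru]^(.25){\xi} & & X_0 \ar[rr]_{f_0} & & B_0}}
\qquad
\begin{array}{l} \xi \cdot a = f \cdot t, \\ b \cdot \xi = f_0 \cdot t_0. \end{array}
\end{equation}
It is {\it exact} if $(t,t_0)$ and $\xi$ form a homotopy kernel of $(f,f_0),$ and $(f,f_0)$ and $\xi$
form a homotopy cokernel of $(t,t_0).$ These two conditions read as follows.
\begin{enumerate}
\item[(K)] Given $(u,u_0) \colon w \to x$ and a nullhomotopy $\varphi$ on $(f,f_0) \cdot (u,u_0),$
exactly one arrow $(v,v_0) \colon w \to a$ satisfies $(t,t_0) \cdot (v,v_0) = (u,u_0)$ and
$\xi \cdot v_0 = \varphi.$
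\item[(C)] Given $(u,u_0) \colon x \to w$ and a nullhomotopy $\varphi$ on $(u,u_0) \cdot (t,t_0),$
exactly one arrow $(v,v_0) \colon b \to w$ satisfies $(v,v_0) \cdot (f,f_0) = (u,u_0)$ and
$v \cdot \xi = \varphi.$
\end{enumerate}
\end{Definition}

\begin{Text}\label{TextDual}
Read in $\cA^{\op},$ diagram (\ref{Seq}) is again a sequence. The arrows $x$ and $\xi$ keep their
roles, while
$$a \leftrightarrow b, \qquad t \leftrightarrow f_0, \qquad t_0 \leftrightarrow f, \qquad
\mbox{(K)} \leftrightarrow \mbox{(C)}.$$
This is what ``dually'' means below.
\end{Text}

\begin{Definition}\label{DefHTT}
A {\it weak $\cH(\cA)$-torsion theory} is a pair $(\cT,\cF)$ of full subcategories of $\Arr(\cA)$
with three properties:
\begin{enumerate}
\item[1)] $\cT$ and $\cF$ are closed under isomorphisms.
\item[2)] Every object $x$ has a {\it presentation}: an exact sequence (\ref{Seq}) with $a \in \cT$
and $b \in \cF.$
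\item[3)] Every arrow from an object of $\cT$ to an object of $\cF$ has a nullhomotopy.
\end{enumerate}
It is an {\it $\cH(\cA)$-torsion theory} if the nullhomotopy in 3) is always unique.
\end{Definition}

\begin{Definition}\label{DefFS}
A {\it weakly orthogonal factorization system} is a pair $(\cE,\cM)$ of classes of arrows of $\cA$
with three properties:
\begin{enumerate}
\item[1)] $\cE$ and $\cM$ are closed under composition with isomorphisms, on either side.
\item[2)] Every arrow $x$ can be written as $x = m \cdot e$ with $e \in \cE$ and $m \in \cM.$
\item[3)] Every commutative square $e \to m$ with $e \in \cE$ and $m \in \cM$ has a diagonal.
\end{enumerate}
It is an {\it orthogonal factorization system} if the diagonal in 3) is always unique.
\end{Definition}

\section{Exact sequences in the category of arrows}\label{SecExact}

We first pass from factorizations to exact sequences, and then back.

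\begin{Lemma}\label{LemmaStandard}
For every factorization $x = m \cdot e$ in $\cA,$ the following sequence $S(e,m)$ is exact:
$$\xymatrix{X \ar[rr]^{\id} \ar[d]_{e} & & X \ar[rr]^{e} \ar[d]_(.25){x} & & I \ar[d]^{m} \\
I \ar[rr]_{m} \ar[rrrru]^(.25){\id} & & X_0 \ar[rr]_{\id} & & X_0}$$
\end{Lemma}

\begin{proof}
In (K), the data satisfy $\varphi \cdot w = e \cdot u$ and $m \cdot \varphi = u_0,$ and we need
$(v,v_0) \colon w \to e$ with $v = u,$ $v_0 = \varphi$ and $m \cdot v_0 = u_0.$ The only candidate is
$(u,\varphi),$ and the two given equations say that it is a solution. Condition (C) holds dually.
\end{proof}

\begin{Lemma}\label{LemmaKey}
In an exact sequence {\rm (\ref{Seq})}, the arrows $t,$ $f_0$ and $\xi$ are isomorphisms.
\end{Lemma}

\begin{proof}
1. Apply (K) with $w = \id_W.$ For any object $y,$ an arrow $\id_W \to y$ is a pair $(u, y \cdot u)$
with $u \colon W \to Y$ arbitrary, and it has exactly one nullhomotopy, namely $u.$ So in (K) the
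nullhomotopy $\varphi$ always exists and the equation $\xi \cdot v_0 = \varphi$ is automatic. What
remains of (K) is that every arrow $W \to X$ factors uniquely through $t.$ As $W$ is arbitrary, $t$
is an isomorphism. Dually, so is $f_0.$

2. Apply (K) with $w = f \colon X \to B.$ Since $b \cdot f = f_0 \cdot x,$ we have an arrow
$$(\id_X, f_0^{-1} \cdot b) \colon f \to x.$$
Its composite with $(f,f_0)$ is $(f,b) \colon f \to b,$ which has the nullhomotopy $\id_B.$ So (K)
gives $v_0$ with $\xi \cdot v_0 = \id_B.$ Dually, $\xi$ has a left inverse. Hence $\xi$ is an
isomorphism.
\end{proof}

\section{The correspondence with factorization systems}\label{SecMain}

\begin{Proposition}[Mantovani, Messora, Vitale]\label{PropMain}
Let $\cA$ be a category, let $\cE$ and $\cM$ be classes of arrows of $\cA,$ and let $\cT$ and $\cF$
be the full subcategories of $\Arr(\cA)$ having them as classes of objects.
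\begin{enumerate}
\item $(\cE,\cM)$ is a weakly orthogonal factorization system if and only if $(\cT,\cF)$ is a weak
$\cH(\cA)$-torsion theory.
\item $(\cE,\cM)$ is an orthogonal factorization system if and only if $(\cT,\cF)$ is an
$\cH(\cA)$-torsion theory.
\end{enumerate}
In both cases, $(\cE,\cM) \mapsto (\cT,\cF)$ is therefore a bijection.
\end{Proposition}

\begin{proof}
We compare Definitions \ref{DefHTT} and \ref{DefFS}. Conditions 1) agree, because the objects
isomorphic to $x$ are the composites $j \cdot x \cdot i$ with $i$ and $j$ invertible. Conditions 3)
agree, with or without uniqueness, by Definition \ref{DefNull}.

Assume 1) and consider conditions 2). A factorization $x = m \cdot e$ with $e \in \cE$ and
$m \in \cM$ gives the presentation $S(e,m),$ by Lemma \ref{LemmaStandard}. Conversely, given a
presentation (\ref{Seq}), Lemma \ref{LemmaKey} allows us to write
$$x = t_0 \cdot (a \cdot t^{-1}), \qquad \mbox{with} \quad a \cdot t^{-1} \in \cE
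\quad \mbox{and} \quad t_0 = f_0^{-1} \cdot b \cdot \xi \in \cM.$$
This is the required factorization.
\end{proof}

The proof of the main result is complete. The next remark, which should be compared with
\cite[Remark 9.9]{MMV}, prepares the variants.

\begin{Remark}\label{RemNormal}
Let (\ref{Seq}) be any sequence in which $t,$ $f_0$ and $\xi$ are invertible, and put
$e = a \cdot t^{-1}$ and $m = t_0.$ Then $(t,\id) \colon a \to e$ and $(\xi,f_0) \colon m \to b$ are
isomorphisms, we have
$$(t,t_0) = (\id,m) \cdot (t,\id), \qquad (f,f_0) = (\xi,f_0) \cdot (e,\id),$$
and along these isomorphisms the nullhomotopy $\id_{A_0}$ of $S(e,m)$ induces $\xi.$ So (\ref{Seq}) is
isomorphic to $S(e,m),$ and in particular it is exact. Thus the converse of Lemma \ref{LemmaKey}
holds. Moreover, in a weak $\cH(\cA)$-torsion theory every presentation is isomorphic to some $S(e,m)$
with $e \in \cE$ and $m \in \cM.$
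\end{Remark}

\section{The case of quasi-proper systems}\label{SecQP}

We turn to the notions introduced in \cite[Definitions 10.1 and 10.6]{MMV}.

\begin{Definition}\label{DefQP}
A weakly orthogonal factorization system $(\cE,\cM)$ is {\it quasi-proper} if, in $\Arr(\cA),$ the
arrow $(\id_M,m) \colon \id_M \to m$ is a monomorphism for all $m \colon M \to M_0$ in $\cM,$ and
$(e,\id_{E_0}) \colon e \to \id_{E_0}$ is an epimorphism for all $e \colon E \to E_0$ in $\cE.$

A sequence (\ref{Seq}) is {\it quasi-proper} if $(t,t_0)$ is a monomorphism and $(f,f_0)$ is an
epimorphism. A weak $\cH(\cA)$-torsion theory is {\it quasi-proper} if all its presentations are.
\end{Definition}

\begin{Lemma}\label{LemmaMono}
The arrow $(\id_M,m) \colon \id_M \to m$ is a monomorphism if and only if every arrow of $\Arr(\cA)$
with codomain $m$ has at most one nullhomotopy.
\end{Lemma}

\begin{proof}
An arrow $w \to \id_M$ is a pair $(\lambda \cdot w,\lambda)$ with $\lambda \colon W_0 \to M$
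arbitrary. Its composite with $(\id_M,m)$ is $(\lambda \cdot w, m \cdot \lambda).$ So the
factorizations of an arrow $w \to m$ through $(\id_M,m)$ correspond bijectively to its nullhomotopies.
\end{proof}

\begin{Proposition}\label{PropQP}
Let $(\cE,\cM)$ be a weakly orthogonal factorization system and $(\cT,\cF)$ the corresponding weak
$\cH(\cA)$-torsion theory. There is an equivalence between:
\begin{enumerate}
\item[(a)] $(\cE,\cM)$ is quasi-proper,
\item[(b)] $(\cT,\cF)$ is quasi-proper,
\item[(c)] every object of $\Arr(\cA)$ has at least one quasi-proper presentation.
\end{enumerate}
When these conditions hold, $(\cE,\cM)$ is orthogonal and $(\cT,\cF)$ is an $\cH(\cA)$-torsion theory.
\end{Proposition}

\begin{proof}
By Remark \ref{RemNormal} we need only consider presentations of the form $S(e,m),$ and by duality
we need only check the assertions about monomorphisms.

(a) $\Rightarrow$ (b): Let $(v,v_0), (v',v_0') \colon w \to e$ have the same composite with
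$(\id,m) \colon e \to m \cdot e.$ Then $v = v',$ and both $v_0$ and $v_0'$ are nullhomotopies on
$(e \cdot v, m \cdot v_0) \colon w \to m.$ By Lemma \ref{LemmaMono}, $v_0 = v_0'.$

(b) $\Rightarrow$ (c): Every object has a presentation.

(c) $\Rightarrow$ (a): Let $m \colon M \to M_0$ be in $\cM,$ and let $S(e',m')$ be a quasi-proper
presentation of $m.$ The monomorphism $(\id_M,m') \colon e' \to m$ has a diagonal $\lambda,$ since
$e' \in \cE$ and $m \in \cM.$ From $\lambda \cdot e' = \id_M$ we see that $e'$ is a monomorphism, and
hence so is $(\id_M,e') \colon \id_M \to e'.$ Therefore $(\id_M,m) = (\id_M,m') \cdot (\id_M,e')$ is
a monomorphism.

Finally, (a) and Lemma \ref{LemmaMono} give the uniqueness in conditions 3).
\end{proof}

This contains \cite[Proposition 10.8 and Corollary 10.9]{MMV}, and shows that these two
correspondences are the same one. In \cite[Lemma 10.4.2]{MMV}, orthogonality is obtained when $\cA$
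has an initial or a terminal object.

\section{The case of proper systems}\label{SecProper}

We now remember only whether a nullhomotopy exists, following \cite[Definitions 8.1 and 8.5]{MMV}.

\begin{Definition}\label{DefZ}
Let $\cZ_1(\cA)$ be the ideal of those arrows of $\Arr(\cA)$ which have a nullhomotopy. A
{\it $\cZ_1(\cA)$-kernel} of an arrow $g$ of $\Arr(\cA)$ is an arrow $k$ such that
$g \cdot k \in \cZ_1(\cA)$ and every $h$ with $g \cdot h \in \cZ_1(\cA)$ factors uniquely through $k.$
Such a $k$ is a monomorphism. {\it $\cZ_1(\cA)$-cokernels} are defined dually. A pair of arrows
$a \to x \to b$ is {\it $\cZ_1(\cA)$-exact} if the first is a $\cZ_1(\cA)$-kernel of the second and
the second is a $\cZ_1(\cA)$-cokernel of the first. A {\it $\cZ_1(\cA)$-torsion theory} is defined by
conditions 1), 2), 3) of Definition \ref{DefHTT}, with $\cZ_1(\cA)$-exact pairs in place of exact
sequences.
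\end{Definition}

\begin{Lemma}\label{LemmaZ}
A sequence {\rm (\ref{Seq})} is exact and quasi-proper if and only if the pair $(t,t_0),$ $(f,f_0)$
is $\cZ_1(\cA)$-exact.
\end{Lemma}

\begin{proof}
If the sequence is exact and quasi-proper, (K) and (C) provide the required factorizations, and
quasi-properness makes them unique.

Conversely, let the pair be $\cZ_1(\cA)$-exact, so that the sequence is quasi-proper. Every arrow with
domain $\id_W$ is in $\cZ_1(\cA),$ so again every arrow $W \to X$ factors uniquely through $t.$ Hence
$t$ and, dually, $f_0$ are isomorphisms. The arrow $(\id_X,f_0^{-1} \cdot b) \colon f \to x$ from the
proof of Lemma \ref{LemmaKey} factors as $(t,t_0) \cdot (v,v_0).$ Composing with
$(t,\xi) \colon a \to f,$ we get
$$(t,t_0) \cdot (v,v_0) \cdot (t,\xi) = (t, f_0^{-1} \cdot b \cdot \xi) = (t,t_0).$$
Since $(t,t_0)$ is a monomorphism, $v_0 \cdot \xi = \id_{A_0}.$ Dually, $\xi$ has a right inverse. So
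$\xi$ is an isomorphism, and the sequence is exact by Remark \ref{RemNormal}.
\end{proof}

\begin{Proposition}\label{PropZ}
For any category $\cA,$ the $\cZ_1(\cA)$-torsion theories are exactly the quasi-proper
$\cH(\cA)$-torsion theories. They correspond to the quasi-proper orthogonal factorization systems
in $\cA.$
\end{Proposition}

\begin{proof}
A $\cZ_1(\cA)$-exact pair becomes a sequence once we pick a nullhomotopy on its composite. So, by
Lemma \ref{LemmaZ}, a $\cZ_1(\cA)$-torsion theory is the same as a weak $\cH(\cA)$-torsion theory
satisfying condition (c) of Proposition \ref{PropQP}. Now apply Propositions \ref{PropMain} and
\ref{PropQP}.
\end{proof}

An orthogonal factorization system is {\it proper} if $\cE$ consists of epimorphisms and $\cM$ of
monomorphisms. The hypothesis of the next corollary holds when $\cA$ has an initial and a terminal
object, which is the case treated in \cite[Corollary 11.5]{MMV}.

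\begin{Corollary}\label{CorProper}
Suppose that, for all parallel arrows $p,q$ in $\cA,$ there are arrows $w$ and $y$ with
$p \cdot w = q \cdot w$ and $y \cdot p = y \cdot q.$ Then the $\cZ_1(\cA)$-torsion theories
correspond to the proper orthogonal factorization systems in $\cA.$
\end{Corollary}

\begin{proof}
By Proposition \ref{PropZ}, it suffices to see that proper and quasi-proper systems coincide. A proper
system is quasi-proper, since an arrow of $\Arr(\cA)$ whose components are monomorphisms is a
monomorphism, and dually. Conversely, let $(\cE,\cM)$ be quasi-proper, and suppose that
$m \cdot p = m \cdot q$ with $m \in \cM.$ Choose $w$ with $p \cdot w = q \cdot w.$ Then $p$ and $q$ are
nullhomotopies on the same arrow $w \to m,$ so $p = q$ by Lemma \ref{LemmaMono}. Dually, the arrows
in $\cE$ are epimorphisms.
\end{proof}

\begin{Example}\label{ExSurj}
The corollary does need a hypothesis, and a terminal object alone is not enough. Let $\cA$ be the
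category of non-empty sets and surjections, in which a singleton is terminal. Take the orthogonal
factorization system with $\cE$ the isomorphisms and $\cM$ all arrows. Every arrow of $\cA$ is an
epimorphism, so every square has at most one diagonal, and the system is quasi-proper by Lemma
\ref{LemmaMono} and its dual. It is not proper, because $\{0,1\} \to \{0\}$ has the same composite with
the two permutations of $\{0,1\}.$
\end{Example}

\section{A summary of the correspondences}\label{SecView}

The first four rows of the table hold in every category $\cA.$ The last one holds under the
hypothesis of Corollary \ref{CorProper}. In the third row, including or omitting the words in
parentheses makes no difference.

\begin{center}
\begin{tabular}{l|l|l}
Factorization systems in $\cA$ & Torsion theories in $\Arr(\cA)$ & Item \\ \hline
weakly orthogonal & weak, for $\cH(\cA)$ & \ref{PropMain} \\
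orthogonal & for $\cH(\cA)$ & \ref{PropMain} \\
quasi-proper (weakly) orthogonal & quasi-proper (weak), for $\cH(\cA)$ & \ref{PropQP} \\
quasi-proper orthogonal & for $\cZ_1(\cA)$ & \ref{PropZ} \\
proper orthogonal & for $\cZ_1(\cA)$ & \ref{CorProper}
\end{tabular}
\end{center}

\begin{thebibliography}{9}

\bibitem{Gr} {\sc M. Grandis,} Exactness and stability in homotopical algebra,
arXiv:math/0008236 (2000).

\bibitem{GJ} {\sc M. Grandis, G. Janelidze,} From torsion theories to closure operators and
factorization systems, {\em Categories and General Algebraic Structures with Applications}
12 (2020) 89--121.

\bibitem{Man} {\sc S. Mantovani,} Torsion theories for crossed modules, talk at the
{\em Workshop in Category Theory and Algebraic Topology,} Louvain-la-Neuve (2015), as reported
in \cite{MMV}.

\bibitem{MMV} {\sc S. Mantovani, M. Messora, E.M. Vitale,} Homotopy torsion theories,
arXiv:2308.16843 (2023). Item numbers refer to the arXiv version.

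\bibitem{Vit} {\sc E.M. Vitale,} The snail lemma,
{\em Theory and Applications of Categories} 31 (2016) 484--501.

\end{thebibliography}
\end{document}
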